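\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{q.e.d.}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp curvature explosion for transnormal submetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the base of a transnormal submetry is a smooth orbifold
near a point exactly when the infinitesimal submetry is polar. This
answers a question of Lytchak and Wilking. At every other point the
upper limit of curvature times squared distance is at least $3$. The
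constant is optimal, and the case of equality is rigid.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected smooth Riemannian manifold and let $P:M\to Y$ be
a \emph{submetry}, i.e., a map that sends every ball onto the ball of
the same radius around the image of its center. We allow local
submetries in the sense of \cite{KL}. One calls $P$ \emph{transnormal}
if all its fibers are manifolds. The basic examples come from closed
groups of isometries and from closed singular Riemannian foliations. In
general, however, the fibers are only $C^{1,1}$ and no slice theorem is
known.

We assume that $m=\dim Y\geq 2$. The regular points of $Y$ form an open
dense smooth Riemannian manifold $Y_0$. For $z\in Y_0$, let
$\bar\kappa(z)$ be the largest sectional curvature at $z$. At each
$x\in M$ the map $P$ has a differential $D_xP:T_xM\to T_{P(x)}Y$, which
is again a submetry. We call it \emph{polar} if some affine subspace of
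$T_xM$ meets all its fibers, and always orthogonally.

For group actions and singular Riemannian foliations, Lytchak and
Thorbergsson \cite[Theorems 1.1 and 1.4]{LT} proved that $y=P(x)$ is an
orbifold point if and only if $D_xP$ is polar, and also if and only if
$\bar\kappa(z)\,d^2(y,z)\to0$ as $z\to y$. For submetries, Lytchak and
Wilking \cite[Theorems 1.2 and 1.3]{LW} established the orbifold
structure along the strata of codimension at most one. They asked
whether orbifold points of a transnormal submetry are detected by
$D_xP$, and they expected polarity to be equivalent to boundedness of
the curvature \cite[Question 1.12]{LW}. Our main result confirms this.
It also weakens the curvature condition of \cite{LT} in two ways.

\begin{thm}\label{main}
Let $P:M\to Y$ be a transnormal submetry, let $x\in M$ and set
$y=P(x)$. The following conditions are equivalent:
\begin{enumerate}
\item $\limsup_{z\in Y_0,\,z\to y}\bar\kappa(z)<\infty$;
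\item $\limsup_{z\in Y_0,\,z\to y}\bar\kappa(z)\cdot d^2(y,z)<3$;
\item $\liminf_{z\in Y_0,\,z\to y}\bar\kappa(z)\cdot d^2(y,z)=0$;
\item $D_xP$ is polar;
\item $y$ has a neighborhood isometric to a smooth Riemannian orbifold.
\end{enumerate}
\end{thm}

Thus near a non-orbifold point $y$ there is a $c>0$ with
$\bar\kappa(z)\geq c\,d^{-2}(y,z)$ at \emph{every} regular point $z$.
Unlike the number $3$, the constant $c$ is not universal. For the circle
action on $\mathbb C^2$ with weights $(1,l)$ it is at most $3/l^2$.

Along the strata of codimension at most two, the tangent cone is the
product of $\R^{m-2}$ and a two-dimensional cone, so its regular part is
flat. As we will see, such flatness is equivalent to (4). Hence:

\begin{cor}
The base of a transnormal submetry is a smooth Riemannian orbifold
outside its strata of codimension at least three.
\end{cor}

The constant in (2) cannot be raised in any dimension $m\geq3$. Indeed,
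Radeschi \cite{Ra} constructed foliations of round spheres whose
quotients are hemispheres of curvature $4$, of any dimension. For the
cones over them, and over the Hopf fibrations, $\bar\kappa\cdot d^2$ is
identically $3$. No other local geometry occurs at the threshold:

\begin{thm}\label{rigid}
Suppose that the upper limit in Theorem \ref{main}(2) equals $3$. Then
the space of directions $\Sigma_y$ is the quotient, by a finite group of
isometries, of a sphere of curvature $4$ or of a complex or quaternionic
projective space with curvature in $[1,4]$.
\end{thm}

For group actions, the quotients of spheres with bounded curvature were
classified by Gorodski and Lytchak \cite{GL}. We use no classification
of actions or foliations.

By \cite[Theorems 1.3 and 1.7]{LT}, the quotient of an action or closed
foliation is a good orbifold if \emph{no} horizontal geodesic has
horizontal conjugate points. It turns out to be enough to test the
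geodesics that start at a single point. For a submetry, conjugate points
are defined along horizontal geodesics issuing from a \emph{good} point
of a regular fiber (Subsection \ref{good}). Almost all points of such a
fiber are good, and for actions and foliations all of them are.

\begin{thm}\label{pole}
Let $M$ be complete, let $P:M\to Y$ be a transnormal submetry and let
$p$ be a good point. If the horizontal geodesics of length less than
$\rho$ starting at $p$ contain no conjugate point of $p$, then the open
ball $B_\rho(P(p))$ is a smooth Riemannian orbifold. If this holds for
$\rho=\infty$, then $Y=\tilde Y/\Gamma$, where $\tilde Y$ is a complete
Riemannian manifold with a pole and $\Gamma$ is a discrete group of
isometries.
\end{thm}

Let now $\F$ be a singular Riemannian foliation whose leaves need not be
closed. Define $\bar\kappa$ at its regular points by means of local
quotients. In this setting we can determine the exact order of the
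explosion. The upper bound below improves \cite[Remark 1.1]{LT}, which
involves the distance to the union of all singular strata.

\begin{thm}\label{fol}
Let $\F$ be a singular Riemannian foliation of codimension $m\geq2$ on
$M$. Let $\mathcal S$ be the set of points at which $\F$ is not
infinitesimally polar.
\begin{enumerate}
\item For each $x\in\mathcal S$ we have
$\limsup_{z\to x}\bar\kappa(z)\cdot d^2(x,z)\geq3$.
\item For each compact subset of $M$ there is a $c>0$ such that all its
regular points $z$ satisfy
\[
\frac{c}{d^2(z,\mathcal S)}-\frac1c\ \leq\ \bar\kappa(z)\ \leq\
\frac1c\Big(1+\frac1{d^2(z,\mathcal S)}\Big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Every submetry is transnormal over the complement of the boundary of $Y$
\cite[Theorem 1.8]{KL}, so Theorem \ref{main} applies there. We do not
treat boundary points of non-transnormal submetries, and we prove the
uniform estimate of Theorem \ref{fol}(2) only for foliations.
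\end{rem}

Two ideas are borrowed. From \cite{LW} we take the device of pulling
back the metric of $Y$ by the exponential map at a point where a fiber
is twice differentiable. From \cite[Section 5]{LT} we take the
comparison between the focal points of a fiber and the zeros of vertical
Jacobi fields. Our main step is to extend the pulled back metric across
the singular set, by means of the Malgrange division theorem and a
density argument.

Section \ref{prel} collects the background. Section \ref{hexp}
introduces the pulled back metric and Section \ref{lin} studies its
blow-ups. In Section \ref{conj} we construct orbifold charts and prove
Theorem \ref{pole}. Theorems \ref{main} and \ref{rigid} are proved in
Section \ref{expl}, and Theorem \ref{fol} in Section \ref{srf}.

\section{Preliminaries}\label{prel}

\subsection{Transnormal submetries}
Let $P:M\to Y$ be a transnormal submetry. Set $n=\dim M$ and $k=n-m$. We
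write $L(x)$ for the fiber through $x$ and $N_x$ for its normal space.
Vectors in $N_x$ are called \emph{horizontal}. To \emph{blow up at $x$}
means to use normal coordinates at $x$, to rescale $M$ and $Y$ by
$1/\delta$, and to let $\delta\to0$. We need the following facts.

\begin{itemize}
\item[(S1)] Locally, $Y$ is an Alexandrov space. The set $Y_0$ of points
with Euclidean tangent cone is open and dense, and over it $P$ is a
$C^{1,1}$ Riemannian submersion \cite[Theorem 1.2]{KL}. The metric of
$Y_0$ is smooth \cite[Theorem 1.2]{LW}. Tangent cones are constant along
the interior of a shortest path \cite{Pe1}. So this interior lies in
$Y_0$ if one endpoint does.

\item[(S2)] The fibers are $C^{1,1}$ submanifolds. A geodesic that is
horizontal at one time is horizontal at all times. If the projections of
two horizontal geodesics agree initially, they agree throughout
\cite[Propositions 12.5 and 12.7]{KL}, \cite[Lemma 7.1]{Ly2}. Shortest
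paths in $Y$ lift to horizontal geodesics.

\item[(S3)] The blow-up of $P$ at $x$ is a homogeneous transnormal
submetry $P_x=D_xP$ onto the $m$-dimensional cone $T_yY$. The value
$P_x(z)$ depends only on the component $z^\perp\in N_x$, and
$|P_x(z)|=|z^\perp|$. The restriction of $P_x$ to the unit sphere of
$N_x$ is a transnormal submetry onto $\Sigma_y$
\cite[Sections 3, 5 and 12]{KL}. In particular, $\dim L(x)\leq k$.

\item[(S4)] Limits of horizontal vectors are horizontal. In a blow-up,
limits of $P$-horizontal vectors are $P_x$-horizontal. The reason is
that horizontal geodesics project to quasigeodesics, and non-collapsed
limits of quasigeodesics are quasigeodesics, hence have unit speed; see
\cite{Pe2} and the proof of \cite[Proposition 12.5]{KL}.
\end{itemize}

\subsection{Riemannian orbifolds}
We use the following theorem of Lange \cite[Theorem 1.2]{La}. A submetry
from a smooth Riemannian $m$-manifold onto an $m$-dimensional space is a
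covering of Riemannian orbifolds. If the manifold is simply connected,
the submetry is therefore the quotient map of a discrete group of
isometries.

\begin{lem}\label{discrete}
Let $U$ be a Riemannian $m$-manifold and let $F:U\to Y$ be locally
$1$-Lipschitz. Assume that $F^{-1}(Y_0)$ is dense and that $F$ is a
local isometry on this set. Then $F(B_r(v))=B_r(F(v))$ whenever the
closed $2r$-balls around $v$ and $F(v)$ are compact.
\end{lem}

\begin{proof}
Let $d(F(v),z)<r$. Choose $v_i\to v$ and $z_i\to z$ with $F(v_i)$ and
$z_i$ in $Y_0$. By (S1), a shortest path from $F(v_i)$ to $z_i$ lies in
$Y_0$. By the local isometry property and compactness, it lifts to a
path of the same length starting at $v_i$. The endpoints of these lifts
subconverge to a preimage of $z$ in $B_r(v)$.
\end{proof}

\subsection{Jacobi fields}
The Jacobi fields along a geodesic $\gamma$ carry the symplectic form
$\la J_1',J_2\ra-\la J_1,J_2'\ra$. Let $W$ be an isotropic subspace with
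basis $J_1,\dots,J_l$. We refer to \cite{Wi}, \cite{Ly1} and
\cite[Subsection 5.1]{LT} for the following facts.

\begin{itemize}
\item[(J1)] The orthogonal sums
$\bar W(t)=\{J(t):J\in W\}\oplus\{J'(t):J\in W,\ J(t)=0\}$ form a smooth
bundle of rank $l$. The product $J_1\wedge\dots\wedge J_l$ vanishes at
$t$ to order exactly $\dim\{J\in W:J(t)=0\}$.

\item[(J2)] Let $W$ be Lagrangian and let $I$ be a compact interval at
whose ends this product does not vanish. Then the number of its zeros in
$I$, counted with multiplicity, is the same for all nearby geodesics and
Lagrangians.

\item[(J3)] Give $H=\bar W^\perp$ the induced connection. The
$H$-components of the Jacobi fields that are symplectically orthogonal
to $W$ are exactly the solutions of the \emph{transversal Jacobi
equation} $Z''+R^HZ=0$. Here $R^HZ=(R(Z,\gamma')\gamma')^H+3AA^*Z$, and
the smooth field $A:\bar W\to H$ is given by $A(J(t))=J'(t)^H$ for
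$J\in W$.
\end{itemize}

\section{The pulled back metric}\label{hexp}

\subsection{Good points}\label{good}
Let $L$ be the fiber over a point of $Y_0$ and let $p\in L$. Each
$v\in N_p$ extends to a unique normal field $X^v$ along $L$ on which
$dP$ is constant. These fields are locally Lipschitz and depend linearly
on $v$. We call $p$ \emph{good} if they are all differentiable at $p$.
By Rademacher's theorem, almost every point of $L$ is good.

Fix a good point $p$. Let $E:\Omega\to M$ be the restriction of $\exp_p$
to its domain $\Omega$ in $N_p$, and set $F=P\circ E$. For $v\in\Omega$
and $u\in T_pL$, let $J_{v,u}$ be the Jacobi field along
$\gamma_v(t)=E(tv)$ with
\[
J_{v,u}(0)=u,\qquad J_{v,u}'(0)=\nabla_uX^v .
\]
Since $L$ is twice differentiable at $p$, the form
$\la\nabla_uX^v,u'\ra$ on $T_pL$ is symmetric. Thus the fields
$J_{v,u}$ form a $k$-dimensional isotropic space $W_v$. They are
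variation fields of the geodesics $\exp(tX^v)$, so by (S2) they are
tangent to the fibers. Put $\Phi_v(u)=J_{v,u}(1)$. Then
$\Phi_{tv}(u)=J_{v,u}(t)$, and $\Phi_v$ is \emph{smooth} in $v$,
whatever the regularity of $P$.

Choose orthonormal bases $u_i$ of $T_pL$ and $\xi_j$ of $N_p$, and set
\[
\omega(v)=\Phi_vu_1\wedge\dots\wedge\Phi_vu_k,\qquad
D(v)=\omega(v)\wedge dE_v\xi_1\wedge\dots\wedge dE_v\xi_m .
\]
Using an orthonormal trivialization of $E^*TM$, we regard $\omega$ as a
smooth vector-valued function and $D$ as a smooth real function. Set
$H(v)=\bar W_v(1)^\perp$. Let $Q_v:N_p\to H(v)$ be $dE_v$ followed by
the orthogonal projection, and define
\[
g_v(\xi,\eta)=\la Q_v\xi,Q_v\eta\ra .
\]
The Gauss lemma gives
\begin{equation}\label{gauss}
g_v(v,\xi)=\la v,\xi\ra .
\end{equation}
On the set $\{\omega\neq0\}$ the objects $H$, $Q$ and $g$ are smooth.
There $H(v)=N_{E(v)}$, because fibers have dimension at most $k$. By
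(J1) and (S4), we have $H(v)\subset N_{E(v)}$ for all $v$.

We call $v$ \emph{focal} if $D(v)=0$, and \emph{conjugate} if $Q_v$ is
not invertible. The fields $tQ_{tv}\xi$ are the solutions of the
transversal Jacobi equation that vanish at $0$. So for foliations our
conjugate points are the horizontal conjugate points of
\cite[Subsection 5.3]{LT}. Along each ray, (J1) allows us to write
\begin{equation}\label{factor}
\omega=f\hat\omega,\qquad D=\pm f\det Q,
\end{equation}
where $f$ is smooth and $\hat\omega$ is a smooth unit $k$-vector
representing $H^\perp$. In particular, conjugate vectors are focal.

The space $W_v$ and the fields $t\,dE_{tv}\xi$ together span a
Lagrangian, and $t^mD(tv)$ is the wedge product of a basis of it. Hence
(J2) applies to the zeros of $D$ on rays. These zeros are isolated, so
the focal vectors form a closed null set.

\subsection{Comparison with the base}
The next lemma is essentially contained in \cite{LW}.

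\begin{lem}\label{pull}
The open set $\Omega_0=F^{-1}(Y_0)$ is dense in $\Omega$. On this set
$F$ is $C^1$ and pulls the metric of $Y_0$ back to $g$. Wherever
$\gamma_v$ lies over $Y_0$, the map $dP$ identifies the transversal
Jacobi equation with the Jacobi equation of $Y_0$.
\end{lem}

\begin{proof}
Let $v$ be non-focal. The continuous map $\Psi(q,w)=\exp_qX^w(q)$ is
defined near $(p,v)\in L\times N_p$ and has an invertible differential
at $(p,v)$. By Brouwer's theorem, it maps neighborhoods of $(p,v)$ onto
neighborhoods of $E(v)$. By (S2), $P(\Psi(q,w))=F(w)$. Hence $F$ is open
at $v$, and the density of $\Omega_0$ follows. The second claim holds
because $H(v)=N_{E(v)}$ on $\Omega_0$, both spaces having dimension $m$.

Near a non-focal vector of $\Omega_0$, the map $F$ is thus a local
isometry for $g$. By \eqref{gauss}, rays are $g$-geodesics and the
fields $t\xi$ form a Lagrangian of $g$-Jacobi fields. The fields
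$tQ_{tv}\xi$ form a Lagrangian of transversal Jacobi fields with the
same Gram matrix. Any basis of a Lagrangian satisfies
$2\la Z_i',Z_j\ra=\la Z_i,Z_j\ra'$. Therefore $dP$ intertwines the two
connections, and then also the two curvature endomorphisms. This extends
to the isolated focal times by continuity.
\end{proof}

At $t=0$ we obtain O'Neill's formula for orthonormal $v,w\in N_p$:
\begin{equation}\label{oneill}
\sec_Y(dPv,dPw)=\sec_M(v,w)+3\sum_i\la\nabla_{u_i}X^v,w\ra^2 .
\end{equation}
Moreover, (S3) shows that for all $v\in\Omega$
\begin{equation}\label{dist}
d(F(v+\xi),F(v))=|(dE_v\xi)^\perp|+o(|\xi|)\geq|Q_v\xi|+o(|\xi|),
\end{equation}
with equality if $\omega(v)\neq0$.

\begin{lem}\label{chart}
Let $g$ be smooth and positive definite on an open set
$U\subset\Omega$. Then Lemma \ref{discrete} applies to $F:(U,g)\to Y$,
and $F(U)$ consists of orbifold points.
\end{lem}

\begin{proof}
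The map $F$ is locally Lipschitz, and equality holds in \eqref{dist} for
almost all $v$. By Fubini's theorem, $F$ is locally $1$-Lipschitz for
$g$. The other assumptions of Lemma \ref{discrete} follow from Lemma
\ref{pull}. By \eqref{dist}, each $v\in U$ is isolated in its $F$-fiber.
Hence $F:B_r(v)\to B_r(F(v))$ is a submetry for small $r$, and Lange's
theorem applies.
\end{proof}

\subsection{Reaching a given point}

\begin{lem}\label{reach}
For each $y\in Y$ there are a good point $p$ and a non-conjugate vector
$v_0\neq0$ in $N_p$ such that $F(v_0)=y$ and $F$ maps neighborhoods of
$v_0$ onto neighborhoods of $y$.
\end{lem}

\begin{proof}
Take a shortest path to $y$ from a nearby regular point. Let $q$ be an
interior point of it, and let $p$ be a good point over $q$. The lift of
the path through $p$ has the form $\gamma_{v_0}:[-a,1]\to M$, with $a>0$
and $F(v_0)=y$.

By (S1) and Lemma \ref{pull}, the transversal Jacobi equation on
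$[-a,1)$ is the Jacobi equation along a shortest path in $Y_0$. So its
index form on $[-a,1]$ is non-negative. A non-zero solution vanishing at
$0$ and $1$, extended by zero to $[-a,1]$, would be a minimizer of this
form with a corner. This is impossible, so $v_0$ is not conjugate.

The shortest path from $q$ to $y$ is unique, because it extends beyond
$q$ as a shortest path. Hence the shortest paths from $q$ to points
$y_i\to y$ lift to vectors $w_i\to v_0$ with $F(w_i)=y_i$.
\end{proof}

\section{Linearization}\label{lin}

\subsection{Blow-up at a non-conjugate vector}
Throughout this section $v\neq0$ is a non-conjugate vector. We set
$x=E(v)$, $y=F(v)$ and $H=H(v)$. We identify increments of $v$ with
vectors of $H$ by means of $Q_v$. Thus $v+\zeta$ stands for
$v+Q_v^{-1}\zeta$, and the radial increment is $e=Q_vv=\gamma_v'(1)$.

Let $V\subset T_xL(x)$ be the image of $\Phi_v$. Let $K$ be its kernel
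and set $\nu=\dim K$. We identify $K$ with a subspace of $T_xM$ by
$u\mapsto J_{v,u}'(1)$. By (J1) there is an orthogonal decomposition
\[
T_xM=V\oplus K\oplus H .
\]
The fields $t\,dE_{tv}\xi$ are symplectically orthogonal to $W_v$, so
the image of $dE_v$ is orthogonal to $K$. Thus $dE_v\zeta-\zeta\in V$
for $\zeta\in H$. In the blow-up at $x$, the points $E(v+\delta\zeta)$
converge to $dE_v\zeta$. By (S3), the points $F(v+\delta\zeta)$ converge
to $F_0(\zeta)$, where
\[
F_0=P_x|_H:H\to T_yY,\qquad |F_0(\zeta)|=|\zeta| .
\]

For $\zeta\in H$, differentiate $\Phi|_K$ at $v$ in the direction
$\zeta$ and discard the $V$-component. This gives a linear map
\[
B_\zeta=(S_\zeta,C_\zeta):K\to K\oplus H .
\]
It is linear in $\zeta$, and we have $S_e=\Id$ and $C_e=0$. Taylor
expansion yields
\begin{equation}\label{taylor}
\begin{split}
\omega(v+\zeta)&=\omega_V\wedge\Lambda^\nu B_\zeta+O(|\zeta|^{\nu+1}),\\
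D(v+\zeta)&=c\det S_\zeta+O(|\zeta|^{\nu+1}).
\end{split}
\end{equation}
Here $c\neq0$, the multivector $\omega_V\neq0$ represents $V$, and
$\Lambda^\nu B_\zeta$ is the wedge product of the images of a basis of
$K$.

On the open dense set $H^*=\{\zeta:\det S_\zeta\neq0\}$, the spaces
$H(v+\delta\zeta)$ converge to $H_0(\zeta)=(V\oplus B_\zeta K)^\perp$ as
$\delta\to0$. The convergence is smooth in $\zeta$ on compact subsets.
Hence $g_{v+\delta\zeta}$ converges smoothly to the Riemannian metric
\begin{equation}\label{g0}
g^0_\zeta(h,h)=\mathrm{dist}^2(h,B_\zeta K)
=\la h,(\Id+TT^*)^{-1}h\ra,\qquad T=C_\zeta S_\zeta^{-1}.
\end{equation}

\begin{lem}\label{model}
The set $H'$ of all $\zeta\in H^*$ with $F_0(\zeta)$ regular in $T_yY$
is dense in $H$. For $\zeta\in H'$, the horizontal space of $P_x$ at
$\zeta$ is $H_0(\zeta)$. The map $F_0$ is a local isometry on
$(H',g^0)$.
\end{lem}

\begin{proof}
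By Lemmas \ref{chart} and \ref{discrete}, the map $F$ sends $g$-balls
lying well inside the non-focal set onto balls of the same radius. This
property passes to the blow-up. So $F_0$ is open on $H^*$, and $H'$ is
dense. By (S4), $H_0(\zeta)$ is horizontal at $dE_v\zeta$, hence by (S3)
at $\zeta$. For $\zeta\in H'$ it is the whole horizontal space, since it
has dimension $m$. Thus $F_0$ pulls back the metric of $T_yY$ to $g^0$.
\end{proof}

\subsection{Flat tangent cones}
We say that $v$ is \emph{flat} if $C_\zeta=0$ for all $\zeta\in H$.

\begin{lem}\label{flat}
If the regular part of $T_yY$ is flat, then $v$ is flat. If $v$ is flat,
then $F_0$ is the quotient map of a finite group $\Gamma\subset O(H)$.
\end{lem}

\begin{proof}
Rays from the origin of $H$ are $P_x$-horizontal. Hence
$\zeta\in H_0(\zeta)$ for $\zeta\in H'$, and so $C_\zeta^*\zeta=0$ for
all $\zeta$. Since $C_{e+\eta}=C_\eta$, formula \eqref{g0} gives
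\[
g^0_{e+\eta}(\eta,h)=\la\eta,h\ra,\qquad
g^0_{e+\eta}(h,h)=|h|^2-|C_\eta^*h|^2+O(|\eta|^3).
\]
The first identity says that $\eta$ is a system of normal coordinates
for $g^0$ centered at $e$. If the regular part of $T_yY$ is flat, then
so is $g^0$, by Lemma \ref{model}. The second identity then forces
$C=0$.

Conversely, let $C=0$. Then $H_0(\zeta)=H$ on $H^*$, so $H$ is
horizontal at each of its points. Therefore the $1$-Lipschitz map $F_0$
is a local isometry on the preimage of the regular part, and this
preimage is dense. By Lemma \ref{discrete} and Lange's theorem, $F_0$ is
the quotient map of a discrete group of isometries. The group fixes $0$,
because $|F_0(\zeta)|=|\zeta|$.
\end{proof}

\subsection{Generic rays}

\begin{lem}\label{generic}
Let $v$ be flat. Then there are an $\epsilon>0$ and a finite union
$\mathcal Z$ of proper subspaces of $H$, all containing $e$, with the
following property. If $\zeta\notin\mathcal Z$, then for all
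sufficiently small $\delta>0$ none of the vectors $(1+s)(v+\delta\zeta)$
with $|s|\leq\epsilon$ is conjugate.
\end{lem}

\begin{proof}
Let $\Gamma$ be as in Lemma \ref{flat}. Let $\mathcal Z$ be the union of
those spaces $\Fix(\Gamma')+\R e$ that differ from $H$, where $\Gamma'$
runs through the subgroups of $\Gamma$. If $\zeta\notin\mathcal Z$, the
isotropy group of any $\zeta'\in\zeta+\R e$ satisfies
\begin{equation}\label{span}
\Fix(\Gamma_{\zeta'})+\R e=H .
\end{equation}
By \eqref{taylor} and $S_e=\Id$, there are an $\epsilon>0$ and an open
double cone around $\R e$ such that $D(v+\eta)\neq0$ for all $\eta$ in
this cone with $0<|\eta|\leq2\epsilon|e|$.

Suppose that $w_i=(1+s_i)(v+\delta_i\zeta)$ is conjugate, with
$\delta_i\to0$ and $|s_i|\leq\epsilon$. Since $D(w_i)=0$, we have
$s_i=O(\delta_i)$. After passing to a subsequence, $(w_i-v)/\delta_i$
converges to some $\zeta'\in\zeta+\R e$, and $H(w_i)$ converges to an
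$m$-dimensional space $H_\infty$. It suffices to show that
$H_\infty=H$. For then $Q_{w_i}$ converges to the invertible map $Q_v$,
which is a contradiction.

The spaces $H(\cdot)$ vary continuously along rays. So we can move $w_i$
slightly along its ray to a vector $w_i'$ with $\omega(w_i')\neq0$,
without changing the two limits. Then $H(w_i')$ is the full horizontal
space at $z_i=E(w_i')$. It contains the velocity of $\gamma_{w_i'}$, so
$e\in H_\infty$. In the blow-up at the scales $\delta_i$, the points
$z_i$ converge to $z=dE_v\zeta'$.

Let $h\in\Fix(\Gamma_{\zeta'})$ be a unit vector. For some $\rho>0$, the
curve $P_x(z+sh)=F_0(\zeta'+sh)$, $|s|\leq\rho$, is a shortest path in
$H/\Gamma$. Choose points $q_i\in Y$ that converge to $P_x(z+\rho h)$ in
the blow-up. Lift shortest paths from $P(z_i)$ to $q_i$ to horizontal
geodesics starting at $z_i$. These subconverge to a segment from $z$ to
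$z+\rho h'$, where $h'\in H_\infty$ is a unit vector and
$P_x(z+\rho h')=P_x(z+\rho h)$. Then
\[
2\rho=d\big(P_x(z-\rho h),P_x(z+\rho h')\big)\leq\rho\,|h+h'| .
\]
Hence $h=h'\in H_\infty$. By \eqref{span}, $H_\infty=H$.
\end{proof}

\section{Conjugate points and orbifold charts}\label{conj}

\subsection{Division}\label{division}
Let $v_0\neq0$ be non-conjugate and set $\nu=\dim\ker\Phi_{v_0}$. Near
$v_0$ we use the coordinates $(a,t)\mapsto(1+t)(v_0+a)$, where
$a\perp v_0$. By \eqref{taylor}, the function $D(0,t)$ vanishes at $t=0$
to order exactly $\nu$.

The Malgrange division theorem \cite[Chapter IV, Theorem 2.1]{GG} states
that, in this situation, every smooth germ is a smooth multiple of $D$
plus a polynomial in $t$ of degree less than $\nu$ whose coefficients
are smooth in $a$. We apply it to the components of $\omega$ and get
\begin{equation}\label{div}
\omega=D\,\tilde\omega+r,\qquad r(a,t)=\sum_{j<\nu}r_j(a)\,t^j,
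\end{equation}
with smooth $\tilde\omega$ and $r_j$, on a set $U\times I$. We choose
the compact interval $I$ around $0$ so small that $D(0,t)\neq0$ for
$t\in I\setminus\{0\}$. By (J2), we can then choose the open ball $U$
around $0$ so small that each $D(a,\cdot)$ has exactly $\nu$ zeros in
$I$, counted with multiplicity, and none at the ends. Set
\[
G=\{a\in U:\ \{a\}\times I\text{ contains no conjugate vector}\}.
\]
Note that $0\in G$.

\begin{lem}\label{zero}
The set $G$ is the common zero set of the functions $r_j$. If $G=U$,
then $g$ is smooth and positive definite near $v_0$, and $F(v_0)$ is an
orbifold point.
\end{lem}

\begin{proof}
Let $a\in G$. By \eqref{factor}, $\omega(a,\cdot)$ is a smooth multiple
of $D(a,\cdot)$, and hence so is $r(a,\cdot)$. This polynomial then has
$\nu$ zeros and degree less than $\nu$, so it vanishes.

Conversely, let $r(a,\cdot)=0$. The zeros of $f$ are isolated, so
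\eqref{factor} and \eqref{div} give
$\hat\omega=\pm(\det Q)\,\tilde\omega$ on $\{a\}\times I$. Thus
$\det Q$ has no zero there, and $\tilde\omega$ is a non-zero $k$-vector
representing $H^\perp$.

If $G=U$, it follows that $H(\cdot)$ is smooth on $U\times I$. Hence so
is $g$, and Lemma \ref{chart} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pole}]
By Lemma \ref{zero}, $g$ is a smooth Riemannian metric on the open ball
of radius $\rho$ in $N_p$. The map $F$ sends this ball onto
$B_\rho(P(p))$, so Lemma \ref{chart} gives the first claim. Let
$\rho=\infty$. By \eqref{gauss}, the exponential map of
$\tilde Y=(N_p,g)$ at $0$ is the identity. Thus $\tilde Y$ is complete
and $0$ is a pole. By Lemma \ref{discrete}, $F:\tilde Y\to Y$ is a
submetry, and Lange's theorem finishes the proof.
\end{proof}

\subsection{A density argument}
Lemma \ref{generic} controls only most of the rays near a flat vector.
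We pass to all rays by means of the following standard fact.

\begin{lem}\label{density}
Let a measurable subset $G$ of an open ball $U\subset\R^l$ have density
$0$ or $1$ at every point of $U$. Then $G$ or $U\setminus G$ is a null
set.
\end{lem}

\begin{proof}
Suppose that an open ball in $U$ contains points of both densities. By
the intermediate value theorem, it contains arbitrarily small closed
balls of whose volume $G$ fills exactly one half. By Lebesgue's theorem,
their interiors again contain points of both densities. So if the claim
fails, there is a nested sequence of such balls with radii $r_i\to0$.
Around their common point, $G$ and its complement each fill at least the
fraction $2^{-l-1}$ of the ball of radius $2r_i$. This is a
contradiction.
\end{proof}

\begin{prop}\label{key}
If the regular part of $T_yY$ is flat, then $y$ is an orbifold point.
\end{prop}

\begin{proof}
Choose $v_0$ as in Lemma \ref{reach} and use the notation of Subsection
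\ref{division}. By Lemma \ref{zero}, we have to show that $G=U$.

Suppose first that $a\in G$ and that all focal vectors in
$\{a\}\times I$ are flat. There are finitely many of them. Apply Lemma
\ref{generic} to each one, and use the continuity of $D$ on the rest of
the segment. Since the hyperplane $v_0^\perp$ is transversal to the ray,
we find that for almost every $b\in v_0^\perp$ we have $a+\delta b\in G$
for all small $\delta>0$. By dominated convergence, $G$ has density $1$
at $a$. In particular, $G$ has density $1$ at $0$, because $v_0$ is flat
by Lemma \ref{flat}.

Let now $a\in U$ be arbitrary. If some $r_j$ has a non-zero Taylor
series at $a$, then its zero set has density $0$ at $a$, and so has $G$.

Otherwise $a\in G$, and $r$ vanishes to infinite order at every point of
$\{a\}\times I$. Let $v$ be a focal vector on this segment. It is not
conjugate, so Section \ref{lin} applies to it. Comparing the terms of
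lowest order in \eqref{taylor} and \eqref{div} at $v$, we get
\[
\omega_V\wedge\Lambda^{\dim K}B_\zeta
=c\,(\det S_\zeta)\,\tilde\omega(v).
\]
Thus the space $V\oplus B_\zeta K$ is the same for all $\zeta\in H^*$.
For $\zeta=e$ it is $V\oplus K$. Hence $C=0$, so $v$ is flat. By the
first step, $G$ has density $1$ at $a$.

Lemma \ref{density} now shows that $G$ has full measure in $U$. Since
$G$ is closed in $U$, we conclude that $G=U$.
\end{proof}

\section{Explosion of curvature}\label{expl}

The first two subsections apply to singular Riemannian foliations as
well as to submetries. For a foliation every regular point is good, and
$W_v$ is the space of vertical Jacobi fields of
\cite[Subsection 4.5]{LT}. The geodesics $\gamma_v$ are regular outside
a discrete set of times, and there the transversal Jacobi equation is
the Jacobi equation of the local quotients
\cite[Subsections 4.4 and 5.1]{LT}.

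\subsection{Quotients of spheres}
The first half of the next proof is a comparison argument of the kind
familiar from Berger's rigidity theorem.

\begin{prop}\label{sphere}
Consider a transnormal submetry or a singular Riemannian foliation of a
unit sphere, with quotient of dimension at least two. Assume that
$\bar\kappa\leq4$ at all regular points. Then the regular part of the
quotient is locally isometric to a sphere of curvature $1$ or $4$, or to
a complex or quaternionic projective space with curvature in $[1,4]$. In
particular, $\sup\bar\kappa$ equals $1$ or $4$.
\end{prop}

\begin{proof}
Let $p$ be a good point and let $v\in N_p$ be a unit vector. Consider
the transversal Jacobi equation along $\gamma_v$, on the part of $H$
orthogonal to $\gamma_v'$. By (J3), $R^H\geq1$. By Lemma \ref{pull},
$R^H(t)\leq4$ for a dense set of vectors $tv$. This extends by
continuity to the set $\{\omega\neq0\}$, and then along each line to all
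$t$.

Viewed in the ambient Euclidean space, normal Jacobi fields of the
sphere satisfy $J(t+\pi)=-J(t)$. Hence $H(t+\pi)=H(t)$, and every
transversal solution that vanishes at $t$ vanishes at $t+\pi$.

We claim that $R^H$ is parallel on each interval of length $\pi$. Shift
the parameter so that the interval is $[0,\pi]$. Let $\mathcal E$ be the
bundle spanned by the parallel fields $\eta$ with $R^H\eta=4\eta$ on
$[0,\pi]$. Its orthogonal complement $\mathcal E^\perp$ is parallel and
$R^H$-invariant.

Let $Z\neq0$ be a solution that vanishes at $0$ and at some
$b\in(0,\pi)$. It also vanishes at $\pi$. On both $[0,b]$ and $[b,\pi]$
we have
\[
0=\int|Z'|^2-\la R^HZ,Z\ra\ \geq\ \int|Z'|^2-4|Z|^2 .
\]
One of these intervals has length at most $\pi/2$. Wirtinger's
inequality therefore forces $b=\pi/2$. Its equality case shows that on
each half $Z=\sin(2t)\eta$, with $\eta$ parallel and $R^H\eta=4\eta$.
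Since $Z$ is $C^1$, the two fields $\eta$ match, and $Z$ lies in
$\mathcal E$.

Thus $0$ has no conjugate point in $(0,\pi)$ for the equation on
$\mathcal E^\perp$, and the index form of this equation on $[0,\pi]$ is
non-negative. Test it on $\sin(t)\eta$ with $\eta$ parallel. Since
$R^H\geq1$, we get $R^H=\Id$ on $\mathcal E^\perp$. This proves the
claim.

Consequently the norm of each solution $tQ_{tv}\xi$ is an even function
of $t$. So $g_{-w}=g_w$, and the geodesic symmetry of the quotient at
the image of $p$ is a local isometry. The regular part is connected.
Hence it is locally isometric to a single symmetric space, whose Jacobi
operators have eigenvalues in $\{1,4\}$. This space is compact of rank
one.

It remains to exclude the Cayley plane. Its tangent space is
$\mathbb O^2$. A pair $v,w$ spans a plane of curvature $1$ whenever
$v\in\ell$ and $w\perp\ell$, where $\ell$ is one of the lines
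$0\oplus\mathbb O$ or $\{(a,ba):a\in\mathbb O\}$, $b\in\mathbb O$. By
\eqref{oneill}, each of the skew-symmetric maps
$v\mapsto(\nabla_{u_i}X^v)^\perp$ would preserve all these lines. Such a
map has the form $\alpha\oplus\alpha$ with $\alpha(ba)=b\,\alpha(a)$.
Thus $\alpha(b)=bc$ for $c=\alpha(1)$, and $(ba)c=b(ac)$ for all $a,b$.
So $c$ is real, and $c=0$ by skew-symmetry. Then \eqref{oneill} gives
constant curvature $1$, a contradiction.
\end{proof}

\subsection{Sections from a single sequence}
Consider metrics $g_i$ that converge smoothly on compact sets to the
Euclidean metric of $\R^n$. We assume that they either come from a
blow-up of $P$ or are adapted to one fixed singular Riemannian
foliation. In both cases, limits of horizontal vectors are horizontal.

\begin{lem}\label{section}
Let $p_i\to p$ be good points with
$\limsup\bar\kappa_{g_i}(p_i)\leq0$, and assume that the spaces
$N_{p_i}$ converge to $\Pi$. Then in the limit $\Pi$ is horizontal at
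every point of $p+\Pi$.
\end{lem}

\begin{proof}
Let $v_i\in N_{p_i}$ converge to a given $v\in\Pi$. By \eqref{oneill},
the normal part of the map $u\mapsto\nabla_uX^{v_i}$ tends to zero. Its
tangential part may be unbounded, but it is symmetric. Let $u_{ij}$ be
an orthonormal eigenbasis of the tangential part, with eigenvalues
$\lambda_{ij}$.

Along a subsequence, the Jacobi fields
$J_{v_i,u_{ij}}/(1+|\lambda_{ij}|)$ converge to fields
$(\alpha_j+t\beta_j)u_j$. Here $|\alpha_j|+|\beta_j|=1$, and the $u_j$
form an orthonormal basis of $\Pi^\perp$. For all but finitely many $t$
these fields span $\Pi^\perp$. For such $t$, the horizontal spaces at
$\gamma_{v_i}(t)$ converge to $\Pi$. Hence $\Pi$ is horizontal at $p+tv$
for these $t$, and by continuity for all $t$.
\end{proof}

\subsection{Conclusions}
Let $\kappa^*$ be the upper limit in Theorem \ref{main}(2). It is
non-negative, since the curvature of $Y$ is locally bounded below.

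\begin{lem}\label{link}
The regular part of $\Sigma_y$ has curvature at most $1+\kappa^*$.
\end{lem}

\begin{proof}
Apply Section \ref{lin} to the vector $v_0$ of Lemma \ref{reach}. By
that lemma and \eqref{dist}, every point $z$ close to $y$ has the form
$F(w)$ with $|w-v_0|=O(d(y,z))$. Hence $F_0$ is onto, and $F_0(H')$ is
dense in $T_yY$.

Let $\zeta\in H'$. The curvatures of $g^0$ at $\zeta$ are the limits of
$\delta^2$ times the curvatures of $g$ at $v_0+\delta\zeta$. Moreover,
$d(F(v_0+\delta\zeta),y)/\delta\to|\zeta|$. By Lemma \ref{pull}, these
limits are at most $\kappa^*/|\zeta|^2$. By Lemma \ref{model} and
continuity, the curvatures at any regular point $b\neq0$ of the cone
$T_yY$ are at most $\kappa^*/|b|^2$. The Gauss equation gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (5) implies (1), and (1) implies (2) and (3).

Assume (3). Choose regular points $z_i\to y$ with
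$\bar\kappa(z_i)\delta_i^2\to0$, where $\delta_i=d(y,z_i)>0$. Choose
good points $p_i$ over $z_i$ with $d(x,p_i)\leq2\delta_i$, and blow up
at the scales $\delta_i$. Along a subsequence, Lemma \ref{section} gives
an affine subspace $p+\Pi$ that is everywhere horizontal for $P_x$.
Every fiber near $x$ is reached from $p_i$ by a minimizing horizontal
geodesic. In the limit, $p+\Pi$ meets every fiber of $P_x$. This proves
(4).

Assume (2). If $m=2$, the regular part of the cone $T_yY$ is flat. If
$m\geq3$, then by Lemma \ref{link} and Proposition \ref{sphere} the
regular part of $\Sigma_y$ has constant curvature $1$, and the same
conclusion holds. So the submetry $P_x$ satisfies (3) at the origin.
Since it is its own differential there, (4) follows.

Assume (4). An affine subspace that meets all fibers of $P_x$ has
dimension at least $m$. If it meets them orthogonally, it has dimension
$m$, and $P_x$ restricts on it to a local isometry over the regular part
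of $T_yY$. Thus this regular part is flat, and Proposition \ref{key}
gives (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{link}, the regular part of $\Sigma_y$ has curvature at
most $4$. By Proposition \ref{key}, the cone over it is not flat. So
$m\geq3$, and this regular part is modeled on one of the spaces of
Proposition \ref{sphere} other than the unit sphere. By Theorem
\ref{main}, applied to the submetry from the unit sphere of $N_x$, the
space $\Sigma_y$ is a compact Riemannian orbifold. It is locally
symmetric by continuity. Hence it is developable
\cite[Chapter III.$\mathcal G$]{BH}, and it is a finite quotient of its
model.
\end{proof}

\section{Singular Riemannian foliations}\label{srf}

\subsection{Infinitesimal foliations}
We recall some facts from \cite[Sections 2 and 3]{LT}. Near a point $x$,
a chart identifies $\F$ with the infinitesimal foliation $T_x\F$. This
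foliation is invariant under positive homotheties and under translations
along the tangent space of the stratum through $x$. It is the product of
$T_xL(x)$ and a foliation of $N_x$ whose leaves lie in spheres around
$0$. Its leaves outside the tangent space of the stratum have larger
dimension than $L(x)$. It is polar if its regular local quotients are
flat. Finally, the regular stratum is connected, and on every other
stratum the foliation has codimension less than $m$.

\begin{proof}[Proof of Theorem \ref{fol}(1)]
Suppose that the upper limit $\kappa^*$ is less than $3$. In the above
chart, the rescaled metrics converge smoothly to the flat one. So
$\bar\kappa(\zeta)\leq\kappa^*/|\zeta|^2$ at the regular points of
$T_x\F$. Apply Proposition \ref{sphere} to the unit sphere of $N_x$;
this is not needed if $m=2$. We find that the regular local quotients of
$T_x\F$ are flat. Thus $x\notin\mathcal S$.
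\end{proof}

\subsection{Blow-ups with moving base points}

\begin{lem}\label{moving}
Let $g_i$ be metrics near $x$ that are adapted to $\F$ and converge
smoothly to an adapted metric. Let $x_i\to x$ and $r_i\to0$. Along a
subsequence, there are a homothety invariant singular Riemannian
foliation $\F'$ of $\R^n$ and embeddings $\psi_i$ of larger and larger
balls of $\R^n$ into $M$ such that $\psi_i^*\F=\F'$, the metrics
$r_i^{-2}\psi_i^*g_i$ converge smoothly to the Euclidean metric, and the
points $\psi_i^{-1}(x_i)$ stay bounded.
\end{lem}

\begin{proof}
We use downward induction on $\dim L(x)$. In the chart at $x$ write
$x_i=a_i+b_i$, with $a_i$ tangent and $b_i$ normal to the stratum. For
any $s_i\to0$, the maps $\phi_i(z)=a_i+s_iz$ preserve $T_x\F$, and the
metrics $s_i^{-2}\phi_i^*g_i$ converge to the flat metric of $T_xM$.

If $|b_i|/r_i$ is bounded, take $s_i=r_i$ and $\psi_i=\phi_i$. This
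covers the case of regular $x$. Otherwise take $s_i=|b_i|$. We may
assume that $r_i/s_i\to0$ and $b_i/s_i\to b$. The leaf of $T_x\F$
through $b$ has larger dimension than $L(x)$. Apply the induction
hypothesis to the metrics $s_i^{-2}\phi_i^*g_i$, the points $b_i/s_i$
and the scales $r_i/s_i$, and compose with $\phi_i$.
\end{proof}

The next lemma uses the metric on a section from
\cite[Subsection 3.2]{LT}.

\begin{lem}\label{bounded}
In Lemma \ref{moving}, suppose that $\F'$ is polar for some scalar
product on $\R^n$. Then on each bounded set the functions $\bar\kappa$
of the metrics $r_i^{-2}\psi_i^*g_i$ are uniformly bounded for large
$i$.
\end{lem}

\begin{proof}
Let $\Pi$ be a section through $0$, and let $V$ be its orthogonal
complement for that scalar product. At each regular point of $\Pi$, the
tangent space of the leaf is $V$. Measure tangent vectors of $\Pi$ by
their distance to $V$ with respect to $r_i^{-2}\psi_i^*g_i$. This
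defines Riemannian metrics on $\Pi$, which near regular points are the
metrics of the local quotients. They converge smoothly to a Riemannian
metric, so their curvatures are uniformly bounded on bounded sets.

By the product structure of $\F'$, any point $z$ can be joined to $\Pi$
within its leaf, without leaving the closed ball of radius $|z|$ for the
given scalar product. Since $\bar\kappa$ is constant along leaves, the
claim follows.
\end{proof}

\subsection{The order of explosion}

\begin{proof}[Proof of Theorem \ref{fol}(2)]
Suppose that the upper bound fails. Then there is a convergent sequence
of regular points $z_i$ with $\bar\kappa(z_i)d_i^2\to\infty$, where
$d_i=\min\{1,d(z_i,\mathcal S)\}$. Choose $r_i$ with $r_i/d_i\to0$ and
$\bar\kappa(z_i)r_i^2\to\infty$, and apply Lemma \ref{moving} at the
points $z_i$. Since $d(\psi_i(0),z_i)=O(r_i)$, we have
$\psi_i(0)\notin\mathcal S$ for large $i$. But $\F'$ is its own
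infinitesimal foliation at $0$, so it is polar for some scalar product.
By Lemma \ref{bounded}, the numbers $\bar\kappa(z_i)r_i^2$ are bounded,
a contradiction.

Suppose that the lower bound fails. By O'Neill's formula, $\bar\kappa$
is bounded below on compact sets. Hence there are convergent sequences
of points $x_i\in\mathcal S$ and of regular points $z_i$ with
$r_i=d(x_i,z_i)\to0$ and $\bar\kappa(z_i)r_i^2\to0$. Apply Lemma
\ref{moving} at the points $x_i$. By Lemma \ref{section}, some
$m$-dimensional affine subspace is everywhere horizontal for $\F'$.

An open part of this subspace lies in a single stratum. On that stratum
$\F'$ has codimension at least $m$, so it is the regular stratum. Thus
the O'Neill tensor of $\F'$ vanishes at some regular point. The set of
regular points where it vanishes is closed in the regular stratum. It is
also open: Lemma \ref{section}, applied to a constant sequence, gives a
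flat local section through each such point, so the local quotient is
flat.

By connectedness, all regular local quotients are flat, and $\F'$ is
polar. By Lemma \ref{bounded}, $\bar\kappa$ is bounded near $x_i$ for
large $i$. In view of \cite[Theorem 1.4]{LT}, this contradicts
$x_i\in\mathcal S$.
\end{proof}

\begin{thebibliography}{Ly24}

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem[GG73]{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings
and their singularities}, Springer, 1973.

\bibitem[GL16]{GL} C. Gorodski and A. Lytchak, \emph{Isometric actions
on spheres with an orbifold quotient}, Math. Ann. 365 (2016);
arXiv:1407.5863.

\bibitem[KL22]{KL} V. Kapovitch and A. Lytchak, \emph{The structure of
submetries}, Geom. Topol. 26 (2022), 2649--2711.

\bibitem[La20]{La} C. Lange, \emph{Orbifolds from a metric viewpoint},
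Geom. Dedicata 209 (2020), 43--57.

\bibitem[Ly09]{Ly1} A. Lytchak, \emph{Notes on the Jacobi equation},
Differential Geom. Appl. 27 (2009), 329--334.

\bibitem[Ly24]{Ly2} A. Lytchak, \emph{Some regularity of submetries},
Ann. Global Anal. Geom. 65 (2024), article 15.

\bibitem[LT10]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature
explosion in quotients and applications}, J. Differential Geom. 85
(2010), 117--139; numbering as in arXiv:0709.2607.

\bibitem[LW24]{LW} A. Lytchak and B. Wilking, \emph{Smoothness of
submetries}, arXiv:2411.15324.

\bibitem[Pe98]{Pe1} A. Petrunin, \emph{Parallel transportation for
Alexandrov space with curvature bounded below}, Geom. Funct. Anal. 8
(1998), 123--148.

\bibitem[Pe07]{Pe2} A. Petrunin, \emph{Semiconcave functions in
Alexandrov's geometry}, Surveys in Differential Geometry XI (2007),
137--201.

\bibitem[Ra14]{Ra} M. Radeschi, \emph{Clifford algebras and new singular
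Riemannian foliations in spheres}, Geom. Funct. Anal. 24 (2014);
arXiv:1401.2546.

\bibitem[Wi07]{Wi} B. Wilking, \emph{A duality theorem for Riemannian
foliations in nonnegative sectional curvature}, Geom. Funct. Anal. 17
(2007), 1297--1320.

\end{thebibliography}

\end{document}
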